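\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsfonts,amsmath,amsthm,enumerate,mathtools,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sHom}{\underline{\operatorname{Hom}}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\sExt}{\underline{\operatorname{Ext}}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\StPic}{\operatorname{StPic}}
\newcommand{\Loc}{\operatorname{StPic}^{\sf loc}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\red}{{\sf red}}
\newcommand{\even}{{\sf even}}
\newcommand{\env}{{\sf e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
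\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}

\title[Line Bundles on Support Varieties]{Line Bundles on the Support Variety of a Self-Injective Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that not every connected projective variety is the support variety of a self-injective algebra with finitely generated cohomology: any morphism from such a support variety to an abelian variety is locally constant. In particular, the only smooth connected curve which occurs is the projective line. For the cohomology variety of a finite dimensional Hopf algebra we prove moreover that the first Betti number vanishes.

The method is to construct stable equivalences of Morita type out of line bundles on the support variety. This is possible for torsion line bundles in any characteristic, provided that their order is invertible, and in characteristic $p$ it is possible for a $p$-power of every line bundle. An application is given to the stable Picard groups of blocks. The obstruction theory behind the construction is worked out in the appendix.
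\end{abstract}

\maketitle

Support varieties are one of the main ways in which geometry enters the representation theory of finite dimensional algebras. An algebra with finitely generated cohomology determines a projective variety, and each of its modules determines a closed subset. A great deal is known about these subsets, and much less about the variety which contains them.

For a finite group, Quillen described the variety in terms of elementary abelian subgroups \cite{Q}. For restricted Lie algebras and infinitesimal group schemes it is a variety of nilpotent elements or of one-parameter subgroups \cite{FP,SFB}, and Ginzburg and Kumar found the nilpotent cone in the case of small quantum groups \cite{GK}. Snashall and Solberg used Hochschild cohomology to define support varieties over an arbitrary finite dimensional algebra \cite{SS}. For self-injective algebras the theory was developed by Erdmann, Holloway, Snashall, Solberg and Taillefer under a finiteness condition now known as (Fg), and they proved that every closed subset is the support of a module \cite{EHSST}.

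This leaves the corresponding realisation problem for the algebras themselves: \emph{is every connected projective variety the support variety of a self-injective algebra satisfying} (Fg)? The descriptions above rely on the special structure of the algebras in question, and we know of no earlier result which would exclude, say, an elliptic curve. We show that the answer is negative, in every characteristic.

\begin{theorem}\label{main}
Let $A$ be a finite dimensional self-injective algebra over an algebraically closed field, satisfying {\rm (Fg)}, and let $V=(\Proj\HH^{\even}(A,A))_\red$ be its support variety. Then every line bundle in $\Pic^0(V)$ becomes trivial on the normalisation of $V$, and every morphism from $V$ to an abelian variety is locally constant.
\end{theorem}

\begin{corollary}\label{maincor}
With $A$ and $V$ as in Theorem \ref{main}:
\begin{itemize}
\item if $V$ has dimension one, then all of its components are rational;
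\item if $V$ is normal, then $\Pic(V)$ is finitely generated;
\item if $V$ is normal and the characteristic is zero, then ${\rm H}^1(V,\cO_V)=0$.
\end{itemize}
A smooth connected projective curve is the support variety of such an algebra if and only if it is $\mathbb{P}^1$.
\end{corollary}

Theorem \ref{main} is deduced from a result about stable equivalences, Theorem \ref{keytheorem}. We single out a subgroup of the stable Picard group of $A$, consisting of the stable equivalences of Morita type which are locally trivial over $V$, and we compare it with $\Pic(V)$. In characteristic $p$ the two groups agree up to $p$-torsion of bounded exponent. For finite groups a comparison of this kind, with endotrivial modules in place of stable equivalences, is due to Balmer \cite{Bal}, following the gluing constructions of Balmer and Favi \cite{BF} and of Balmer, Benson and Carlson \cite{BBC}. Balmer's theorem applies to symmetric tensor triangulated categories in positive characteristic. Here $A$ need not be a Hopf algebra, and the characteristic may be zero.

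What takes the place of the tensor product of modules is the tensor product of bimodules or, in other language, the $E_2$-structure on Hochschild cochains. Its role is to make the obstructions to gluing \emph{additive}. Since they lie in vector spaces, they must then vanish on $p$th powers in characteristic $p$, and on elements whose order is invertible in the field.

The second ingredient is that the image of a simple module under a stable equivalence of Morita type cannot be deformed. This idea appears in Dade's work on rigid modules \cite{Dade} and in Rouquier's proof of the stable invariance of $\operatorname{Out}^0$ \cite{Rou}, and Carlson and Nakano used it to prove that a finite group scheme has only finitely many endotrivial modules of a given dimension \cite{CN}. A nonconstant morphism from $V$ to an abelian variety would produce infinitely many such images in bounded dimension, and this is the contradiction which proves Theorem \ref{main}. The conclusion resembles the restrictions found by Dao, Iyama, Takahashi and Vial on rings with a noncommutative resolution \cite{DITV}, but their argument passes through Grothendieck groups and ours does not.

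We give two sets of applications. In section \ref{hopfsection} we prove that the cohomology variety of a finite dimensional Hopf algebra has no first $\ell$-adic cohomology, and we show by example that Theorem \ref{main} cannot be extended from morphisms to rational maps. In section \ref{blocksection} we construct free abelian subgroups in the stable Picard group of any block of a finite group, whose rank is read off from the fusion system.

We do not obtain a list of all the varieties which occur, even among singular curves, and we do not know whether Theorem \ref{main} holds for algebras which satisfy (Fg) but are not self-injective.

\tableofcontents

\noindent
{\bf Conventions.} The ground field $k$ is algebraically closed, $A$ is a finite dimensional self-injective $k$-algebra which is not semisimple, and $S=A/\rad A$. Modules are finite dimensional left modules, and bimodules are modules over the enveloping algebra $A^\env$. The shift in a stable category is $\Sigma=\Omega^{-1}$, and $\sExt^j(N',N)=\sHom(N',\Sigma^jN)$ for $j\in\mathbb{Z}$. Varieties are reduced but may be reducible. For a projective variety $Y$ we write $\Pic^0(Y)$ for the identity component of the Picard scheme, with its reduced structure.

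\section{The Geometry and Localisation of Hochschild Cohomology}\label{geometrysection}

In this section we recall the definition of support varieties, and we explain how bimodules can be assembled from their restrictions to an open cover.

\subsection{The stable category of bimodules}\label{bimodsubsec}

Consider the bimodules which are projective as left modules and as right modules. Since $A^\env$ is self-injective, they form a thick subcategory of the stable category of $A^\env$. It is monoidal under $\otimes_A$, with unit $\one=A$, and it acts on the stable category of $A$. Its invertible objects are the stable self-equivalences of Morita type, and their isomorphism classes form the \emph{stable Picard group} $\StPic(A)$.

We only need the thick subcategory $\cB$ generated by $\one$, which is closed under tensor products. For $M$ in $\cB$ we set
\[
h(M)=\bigoplus_{j\in\mathbb{Z}}\sHom_{A^\env}(A,\Sigma^jM).
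\]
This is a graded module over $\HH^*=\HH^*(A,A)$. The natural map $\HH^*\to h(\one)$ is bijective in positive degrees.

Let $H=\HH^\even(A,A)$. A class $f$ in $H$ of degree $j$ is a map $\one\to\Sigma^j\one$, and tensoring with it gives a natural transformation from the identity to $\Sigma^j$, both on bimodules and on modules. These transformations induce the $H$-module structures on $h(M)$ and on $\sExt^*(N',N)$, and composition is $H$-bilinear.

\subsection{Support varieties}\label{supportsubsec}

From now on $A$ satisfies the condition (Fg): the ring $\HH^*$ is noetherian and $\Ext^*_A(S,S)$ is a finitely generated module over it. Then $H$ is a finitely generated commutative $k$-algebra, and $\HH^*$ and all of the modules $\Ext_A^*(N',N)$ are finite over $H$. We set
\[
X=\Proj H\quad\text{and}\quad V=X_\red .
\]
For each integer $j$ there are coherent sheaves $\cH^j$ and $\cE^j(N',N)$ on $X$, whose sections over a basic open set $D(f)$ are the degree $j$ parts of
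\[
\HH^*[f^{-1}]=h(\one)[f^{-1}]\quad\text{and}\quad \Ext^*_A(N',N)[f^{-1}]=\sExt^*(N',N)[f^{-1}]
\]
respectively. Here and below, $f$ is homogeneous of positive degree. Note that $\cH^0=\cO_X$, and that $\cE^j(N',N)$ depends only on the stable isomorphism classes of $N'$ and $N$.

By a \emph{cover} $\cU$ we mean a finite sequence $f_0,\dots,f_n$ such that the affine open sets $U_i=D(f_i)$ cover $X$. Let $K_i$ be the cone of $f_i$ in $\cB$. The following facts are standard, see \cite{SS,EHSST}, and we recall the short proofs.

\begin{lemma}\label{basiclemma}
The sheaf $\cE^0(S,S)$ is supported on the whole of $X$. For any cover, the bimodule $K=K_0\otimes_A\cdots\otimes_AK_n$ is zero in $\cB$.
\end{lemma}

\begin{proof}
Every simple bimodule is a summand of $\Hom_k(S,S)$, and for a bimodule $M$ which is projective on the right we have
\begin{equation}\label{adjunction}
\Ext^*_{A^\env}(M,\Hom_k(S,S))\cong\Ext_A^*(M\otimes_AS,S).
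\end{equation}
Take $M=A$ and use a composition series of the bimodule $A$ in the second variable. It follows that any element of $H$ which annihilates $\Ext_A^*(S,S)$ has a power which annihilates $\HH^*$, and so is nilpotent. If $\cE^0(S,S)$ vanishes on $D(f)$, then a power of $f$ annihilates the identity of $S$. Hence $f$ is nilpotent and $D(f)$ is empty.

For any module $N$, the long exact sequence exhibits $\sExt^*(S,K_i\otimes_AN)$ as an extension of the kernel of $f_i$ on $\sExt^*(S,N)$ by its cokernel, up to shifts. Therefore $\sExt^*(S,K\otimes_AS)$ is annihilated by a power of each $f_i$. Its positive part is finitely generated, and $H/(f_0,\dots,f_n)$ is finite dimensional, so it vanishes in large degrees. Thus $K\otimes_AS$ has finite injective dimension, which means that it is projective. By (\ref{adjunction}) the bimodule $K$ is projective.
\end{proof}

\subsection{Localisation and descent}\label{descentsubsec}

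To glue over more than two open sets we have to remember homotopies, and for this we regard $\cB$ as a monoidal stable $\infty$-category. Namely, the complexes of bimodules which are perfect on each side form a monoidal stable $\infty$-category under the derived tensor product, in which the perfect complexes over $A^\env$ are a two-sided ideal. The quotient is monoidal \cite[Proposition 4.1.7.4]{HA}, and by \cite[Theorem 2.1]{Ri} its homotopy category is the stable category of section \ref{bimodsubsec}.

Let $\cM=\operatorname{Ind}(\cB)$. The tensor product extends to $\cM$ so as to preserve colimits in each variable \cite[section 4.8.1]{HA}. The compact objects of $\cM$ are those of $\cB$, and $\one$ is a compact generator. In particular $h$ extends to $\cM$, and it detects equivalences.

Write $\cM_f$ for the full subcategory of those $M$ for which $f$ acts invertibly on $h(M)$. The inclusion has a left adjoint, which sends $M$ to the telescope
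\[
M[f^{-1}]=\operatorname{colim}\big(M\xrightarrow{f}\Sigma^{|f|}M\xrightarrow{f}\Sigma^{2|f|}M\to\cdots\big),
\]
and $h(M[f^{-1}])=h(M)[f^{-1}]$. The kernel of this functor is a localising subcategory. It is automatically a two-sided ideal, because $\cM$ is generated by its unit. Hence $\cM_f$ is monoidal, and $\cM\to\cM_f$ is a monoidal localisation \cite[Proposition 2.2.1.9]{HA}.

Fix a cover $\cU$. For each nonempty $I\subseteq\{0,\dots,n\}$ we put $f_I=\prod_{i\in I}f_i$, and we abbreviate $U_I=D(f_I)$, $\cM_I=\cM_{f_I}$ and $\one_I=\one[f_I^{-1}]$. By the universal property of localisation, the $\cM_I$ form a diagram of monoidal $\infty$-categories under $\cM$.

\begin{proposition}\label{descent}
The functor $\cM\to\lim_I\cM_I$ is a monoidal equivalence.
\end{proposition}

\begin{proof}
It has a right adjoint, which takes a compatible family $(M_I)$ to the limit $M=\lim_IM_I$ in $\cM$. Localisation commutes with finite limits, so
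\[
M[f_i^{-1}]\simeq\lim_IM_{I\cup\{i\}}\simeq M_{\{i\}}.
\]
For the second equivalence, note that $I\mapsto I\cup\{i\}$ is left adjoint to the inclusion of the subsets containing $i$, among which $\{i\}$ is initial. Thus the counit is an equivalence.

It remains to see that an object $M$ with $M[f_i^{-1}]=0$ for all $i$ is zero. Each $f_i$ acts locally nilpotently on $h(M)$. If $M\neq 0$ then $f_n$ is not injective on $h(M)$, so $K_n\otimes M\neq0$, and each $f_i$ again acts locally nilpotently on $h(K_n\otimes M)$. Continuing in this way gives $K\otimes M\neq 0$, against Lemma \ref{basiclemma}.
\end{proof}

One consequence is a spectral sequence from sheaf cohomology to stable cohomology, of the type introduced for finite groups by Greenlees \cite{Gr}. We only need the resulting estimate.

\begin{lemma}\label{estimate}
For every module $N$ we have
\[
\dim\sHom(S,N)\leq\sum_{i=0}^{\dim X}\dim {\rm H}^i(X,\cE^{-i}(S,N)).
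\]
\end{lemma}

\begin{proof}
For $M$ in $\cB$ let $F(M)$ be the complex of stable maps from $S$ to $M\otimes_AN$, whose cohomology is $\sExt^*(S,M\otimes_AN)$. This is an exact functor to the derived $\infty$-category of $k$, so it extends to a functor on $\cM$ which preserves colimits, and hence finite limits. By Proposition \ref{descent} we have $F(\one)\simeq\lim_IF(\one_I)$. The $j$th cohomology of $F(\one_I)$ is the space of sections of $\cE^j(S,N)$ over $U_I$, and the maps in the diagram are the restrictions. The spectral sequence of this finite limit therefore starts from the \v{C}ech complex, and it has the form
\[
E_2^{i,j}={\rm H}^i(X,\cE^j(S,N))\Longrightarrow\sExt^{i+j}(S,N).\qedhere
\]
\end{proof}

\section{Locally trivial stable equivalences of Morita type}\label{gluingsection}

We say that a bimodule $M$ in $\cB$ is \emph{trivial on $D(f)$} if $h(M)[f^{-1}]$ is free over $\HH^*[f^{-1}]$ on one generator of degree zero. Equivalently, $M[f^{-1}]\simeq\one[f^{-1}]$. It is \emph{locally trivial} if it is trivial on each member of some cover. In this case the degree zero parts of the modules $h(M)[f^{-1}]$ define a line bundle $\lambda(M)$ on $X$, and we denote its restriction to $V$ by $\bar\lambda(M)$.

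\begin{example}
If $j>0$ is divisible by the degrees of all the members of a cover, then $\Sigma^jA$ is locally trivial and $\lambda(\Sigma^jA)=\cO_X(j)$.
\end{example}

Finitely many locally trivial bimodules and line bundles can always be trivialised on a common cover. The next proposition describes what is needed to pass from a line bundle back to a bimodule. Its proof uses some homotopy theory, and it is given in the appendix.

\begin{proposition}\label{tower}
Let $\cU$ be a cover. The bimodules in $\cB$ which are trivial on every member of $\cU$ are invertible, and their classes form a subgroup $G$ of $\StPic(A)$. The map $\lambda$ on $G$ is the composite of a finite sequence of group homomorphisms
\[
G=G_s\to G_{s-1}\to\cdots\to G_1=\check{\rm H}^1(\cU,\cO_X^\times)\subseteq\Pic(X),
\]
and for $2\leq j\leq s$ there is an exact sequence of groups
\begin{equation}\label{obstruction}
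{\rm H}^j(X,\cH^{1-j})\to G_j\to G_{j-1}\to{\rm H}^{j+1}(X,\cH^{1-j})
\end{equation}
in which the first map has central image.
\end{proposition}

Thus the locally trivial bimodules form a subgroup $\Loc(A)$ of $\StPic(A)$, and we have homomorphisms
\[
\lambda:\Loc(A)\to\Pic(X)\quad\text{and}\quad\bar\lambda:\Loc(A)\to\Pic(V).
\]
All of the stable equivalences used in this paper come from the following theorem.

\begin{theorem}\label{keytheorem}
Let $A$ be a self-injective algebra satisfying {\rm (Fg)}.
\begin{enumerate}[\rm (1)]
\item If $\dim X\leq2$ then $\lambda$ is surjective, and if $\dim X\leq 1$ then $\lambda$ is bijective.
\item Let $m$ be a positive integer which is invertible in $k$, and let $L$ be a line bundle on $V$ with $L^m$ trivial. Then $L=\bar\lambda(M)$ for some $M$ in $\Loc(A)$ with $M^m=1$.
\item If $k$ has characteristic $p>0$, then the kernel and cokernel of $\bar\lambda$ are annihilated by a power of $p$.
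\end{enumerate}
\end{theorem}

\begin{proof}
Coherent cohomology vanishes above the dimension of $X$. So the last term of (\ref{obstruction}) is zero for all $j\geq2$ when $\dim X\leq2$, and the first term is zero as well when $\dim X\leq 1$. This proves (1).

Let $\cN$ be the nilradical of $\cO_X$ and let $X_i$ be the subscheme defined by $\cN^i$, so that $X_1=V$ and $X_i=X$ for large $i$. The exact sequences of sheaves
\[
0\to\cN^i/\cN^{i+1}\to\cO_{X_{i+1}}^\times\to\cO_{X_i}^\times\to1
\]
give exact sequences
\begin{equation}\label{thickening}
{\rm H}^1(X,\cN^i/\cN^{i+1})\to\Pic(X_{i+1})\to\Pic(X_i)\to{\rm H}^2(X,\cN^i/\cN^{i+1}).
\end{equation}
To lift a line bundle from $V$, we first use (\ref{thickening}) to lift it to $X$, then choose a cover on which this lift is trivial, and then use (\ref{obstruction}). Each step is governed by an exact sequence of groups
\[
W\xrightarrow{\ \iota\ }\Gamma'\longrightarrow\Gamma\xrightarrow{\ o\ }W'
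\]
in which $W$ and $W'$ are $k$-vector spaces and $\iota(W)$ is central. The steps with $j>\dim X$ are isomorphisms, so the number of steps which matter is bounded independently of the cover.

Suppose that $\gamma\in\Gamma$ satisfies $\gamma^m=1$, with $m$ invertible in $k$. Then $m\cdot o(\gamma)=0$, so $o(\gamma)=0$ and $\gamma$ has a lift $\gamma'$. We have $(\gamma')^m=\iota(w)$ for some $w$, and $\gamma'\iota(-w/m)$ is a lift of $\gamma$ whose $m$th power is trivial. Repeating this at each step proves (2).

In characteristic $p$ we have $o(\gamma^p)=p\cdot o(\gamma)=0$ for every $\gamma$, so $\gamma^p$ lifts, and the kernel $\iota(W)$ is annihilated by $p$. Repeating this at each step proves (3).
\end{proof}

We also need to know what these equivalences do to cohomology. They twist it by the corresponding line bundle.

\begin{lemma}\label{twisting}
If $M$ is locally trivial then, for all modules $N'$ and $N$ and all $j$,
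\[
\cE^j(N',M\otimes_AN)\cong\lambda(M)\otimes_{\cO_X}\cE^j(N',N).
\]
\end{lemma}

\begin{proof}
The $H$-bilinear pairing
\[
h(M)\times\sExt^*(N',N)\to\sExt^*(N',M\otimes_AN),\qquad(x,\phi)\mapsto(x\otimes_AN)\circ\phi
\]
induces a map of sheaves from the right hand side to the left. Suppose that $M$ is trivial on $D(f)$. After clearing denominators, a generator of $h(M)[f^{-1}]$ is given by a map $x:\Sigma^{-t}\one\to M$ in $\cB$, with $t$ a multiple of the degree of $f$. Its cone $C$ satisfies $C[f^{-1}]=0$. Since $C$ is compact, a power of $f$ acts as zero on $C$, and hence on $C\otimes_AN$. So composition with $x\otimes_AN$ becomes bijective after inverting $f$, and the map of sheaves is an isomorphism over $D(f)$.
\end{proof}

\section{Rigidity and the geometry of the support variety}\label{rigiditysection}

We begin with the finiteness statement mentioned in the introduction; compare \cite{Dade,Rou,CN}.

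\begin{lemma}\label{rigidity}
Let $T$ be a simple module which is not projective, and let $d\geq1$. Up to isomorphism there are only finitely many modules $N$ of dimension $d$, without projective summands, which are stably isomorphic to $M\otimes_AT$ for some $M$ in $\StPic(A)$.
\end{lemma}

\begin{proof}
Let $R$ be the variety of $A$-module structures on $k^d$, and write $N_y$ for the module at a point $y$. Since $R$ has finitely many irreducible components, ${\rm GL}_d$ has finitely many open orbits on it. We show that the orbit of $N$ is open.

Let $M'$ be a stable inverse of $M$, so that $M'\otimes_AN\cong T\oplus P$ with $P$ projective. As $M'$ is projective on the right, the modules $M'\otimes_AN_y$ are the fibres of a vector bundle on $R$ with an action of $A$. For any projective module $Q$, the spaces $\Hom_A(Q,M'\otimes_AN_y)$ are also the fibres of a vector bundle. Taking $Q$ indecomposable shows that the composition multiplicities of $M'\otimes_AN_y$ are locally constant in $y$. Taking $Q=P$ shows that the inclusion of $P$ into $M'\otimes_AN$ extends to a family of maps $P\to M'\otimes_AN_y$ near $N$, and these are injective on a smaller neighbourhood.

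The module $P$ is injective. So for $y$ near $N$ we have $M'\otimes_AN_y\cong T_y\oplus P$, where $T_y$ has the same composition factors as $T$, that is, $T_y\cong T$. Applying $M$, we find that $N_y$ is stably isomorphic to $N$. Since $N$ has no projective summands and the dimensions agree, $N_y\cong N$.
\end{proof}

\begin{theorem}\label{finiteorbits}
Let $\Gamma$ be the group of those $M$ in $\Loc(A)$ for which $\bar\lambda(M)$ lies in $\Pic^0(V)$. A subgroup of finite index in $\Gamma$ fixes the stable isomorphism class of every simple module. In particular, there is an integer $e\geq1$ such that $M^e$ fixes every simple module, for all $M$ in $\Gamma$.
\end{theorem}

\begin{proof}
For any coherent sheaf $\cF$ on $X$, the dimensions of the spaces ${\rm H}^i(X,\lambda(M)\otimes\cF)$ are bounded as $M$ runs over $\Gamma$. Indeed, filtering by powers of the nilradical reduces this to the case where $\cF$ is a sheaf on $V$. There it follows from semicontinuity, applied to a Poincar\'e bundle on $V\times\Pic^0(V)$, because $\Pic^0(V)$ is of finite type.

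Let $T$ be a simple module which is not projective, let $M$ be in $\Gamma$, and let $N$ be the module without projective summands which is stably isomorphic to $M\otimes_AT$. By Lemmas \ref{estimate} and \ref{twisting},
\[
\dim\sHom(S,N)\leq\sum_i\dim{\rm H}^i\big(X,\lambda(M)\otimes\cE^{-i}(S,T)\big),
\]
and the right hand side is bounded independently of $M$.

If a nonzero map from a simple module to $N$ factored through a projective, it would extend to an embedding of the injective hull of that simple module. This would give a projective summand of $N$. Therefore $\sHom(S,N)=\Hom_A(S,N)$, and so the socle of $N$ has bounded length. Since $N$ embeds in the injective hull of its socle, its dimension is bounded as well. By Lemma \ref{rigidity} the orbit of $T$ under $\Gamma$ is finite. There are finitely many simple modules, and the projective ones are stably zero, so the theorem follows.
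\end{proof}

In the other direction, a locally trivial bimodule can only fix the simple modules if its line bundle is close to being trivial.

\begin{lemma}\label{determinant}
Let $g:Y\to V$ be a morphism from an irreducible normal variety. There is an integer $r\geq1$ such that $g^*\bar\lambda(M)^r$ is trivial whenever $M$ is locally trivial and $M\otimes_AS$ is stably isomorphic to $S$.
\end{lemma}

\begin{proof}
Let $\cF$ be the pullback to $Y$ of $\cE^0(S,S)$. By Lemma \ref{basiclemma} all of its fibres are nonzero, so its generic rank $r$ is positive. Put $L=g^*\bar\lambda(M)$. Lemma \ref{twisting} gives $L\otimes\cF\cong\cF$. The quotient of $\cF$ by its torsion is locally free of rank $r$ outside a closed subset of codimension at least two. Taking determinants shows that $L^r$ is trivial away from this subset, and so it is trivial on $Y$ by normality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
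Let $g:Y\to V$ be a morphism from an irreducible normal projective variety. We will show that
\[
g^*:\Pic^0(V)\to\Pic^0(Y)
\]
is zero. The first assertion then follows by taking $Y$ to be a component of the normalisation.

Since $Y$ is normal, $\Pic^0(Y)$ is an abelian variety, and so is the image $J$ of $g^*$. Fix a prime $\ell$ which is invertible in $k$, and take $e$ and $r$ from Theorem \ref{finiteorbits} and Lemma \ref{determinant}. If $L$ in $\Pic^0(V)$ has order a power of $\ell$, then $L=\bar\lambda(M)$ for some $M$ by Theorem \ref{keytheorem}. As $M^e$ fixes $S$, we conclude that $g^*L^{er}$ is trivial.

Let $Z$ be the reduced kernel of $g^*$, and let $c$ be the number of its components. Suppose that $L'$ in $J$ has order $\ell^a$, and write $L'=g^*L_1$. Then $L_1^{c\ell^a}$ lies in the identity component $Z^0$. A connected commutative algebraic group is $\ell$-divisible, so $L_1^{c\ell^a}=L_2^{\ell^a}$ for some $L_2$ in $Z^0$. Now $L=L_1^cL_2^{-1}$ has order a power of $\ell$, and $g^*L=(L')^c$. By the previous paragraph $(L')^{cer}$ is trivial. Thus the $\ell$-power torsion of the abelian variety $J$ has bounded exponent, which forces $J=0$.

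Finally, let $\phi:V\to B$ be a morphism to an abelian variety, and let $g:C\to V$ be a morphism from a smooth connected projective curve. The map $(\phi g)^*:\Pic^0(B)\to\Pic^0(C)$ factors through $\Pic^0(V)$, so it is zero. Its dual is the homomorphism from the Jacobian of $C$ to $B$ induced by $\phi g$, and therefore $\phi g$ is constant. Any two points in a connected component of $V$ are joined by a chain of curves, so $\phi$ is locally constant.
\end{proof}

\begin{proof}[Proof of Corollary \ref{maincor}]
For a projective curve, $\Pic^0(V)$ maps onto the product of the Jacobians of the components of the normalisation, so these all have genus zero. If $V$ is normal then $\Pic^0(V)$ is trivial, so $\Pic(V)$ is the N\'eron--Severi group, which is finitely generated. In characteristic zero the Picard scheme is smooth, with tangent space ${\rm H}^1(V,\cO_V)$. Lastly, $\mathbb{P}^1$ is the support variety of $k[x,y]/(x^2,y^2)$.
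\end{proof}

\section{Applications to Hopf algebras}\label{hopfsection}

Let $A$ be a finite dimensional Hopf algebra, and so in particular a self-injective algebra. We say that $A$ has \emph{finitely generated cohomology} if ${\rm H}^*(A,k)=\Ext_A^*(k,k)$ is a finitely generated algebra, over which $\Ext_A^*(S,S)$ is a finite module. This holds for cocommutative Hopf algebras by a theorem of Friedlander and Suslin \cite{FS}, and Etingof and Ostrik conjectured that it always holds \cite{EO}. The variety usually attached to $A$ is
\[
V_k=(\Proj{\rm H}^\even(A,k))_\red .
\]
The presence of the trivial module allows us to avoid the normalisation in Theorem \ref{main}.

\begin{theorem}\label{hopftheorem}
Let $A$ be a finite dimensional Hopf algebra with finitely generated cohomology. Then the algebraic group $\Pic^0(V_k)$ is unipotent, and ${\rm H}^1_{\text{\rm \'et}}(V_k,\mathbb{Q}_\ell)=0$ for every prime $\ell$ which is invertible in $k$.
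\end{theorem}

\begin{proof}
There is a homomorphism of graded algebras ${\rm H}^*(A,k)\to\HH^*$ through which the action on extension groups factors, and whose composite with $\HH^*\to\Ext_A^*(k,k)$ is the identity; see \cite[section 5.6]{GK} and the appendix of \cite{PW}. By (\ref{adjunction}) and induction along a composition series of the bimodule $A$, the ring $\HH^*$ is finite over ${\rm H}^*(A,k)$. So $A$ satisfies (Fg). Writing $X_k=\Proj{\rm H}^\even(A,k)$, we obtain a finite morphism $\pi:X\to X_k$ with a section $\sigma$, and $\cE^0(k,k)=\sigma_*\cO_{X_k}$.

Let $L$ in $\Pic^0(V_k)$ have order a power of $\ell$. By Theorem \ref{keytheorem} its pullback to $V$ is $\bar\lambda(M)$ for some $M$, and by Theorem \ref{finiteorbits} the bimodule $M^e$ fixes the trivial module. Lemma \ref{twisting} gives $\lambda(M)^e\otimes\sigma_*\cO_{X_k}\cong\sigma_*\cO_{X_k}$. Restricting along $\sigma$ to $V_k$ shows that $L^e$ is trivial.

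Thus the $\ell$-power torsion of $\Pic^0(V_k)$ has bounded exponent. By Chevalley's structure theorem this group has no toric or abelian part, so it is unipotent. The N\'eron--Severi group is finitely generated, and it follows that $\Pic(V_k)$ has only finitely many elements of $\ell$-power order. The Kummer sequence identifies ${\rm H}^1_{\text{\rm \'et}}(V_k,\mu_{\ell^a})$ with the $\ell^a$-torsion of $\Pic(V_k)$, and the last assertion follows on passing to the limit.
\end{proof}

When $V_k$ is a curve, the theorem says that its components are rational and that they are joined together without cycles. For example, a nodal cubic is not the cohomology variety of such a Hopf algebra.

\begin{example}\label{coneexample}
Theorem \ref{main} does not extend to rational maps. Let $k$ have characteristic $2$, and let $q:k^4\to k^2$ be a pair of quadratic forms which cut out an elliptic curve $E$ in $\mathbb{P}^3$. Make $\mathfrak{g}=k^4\oplus k^2$ into a restricted Lie algebra by setting $(v,z)^{[2]}=(0,q(v))$, with bracket given by the polarisation of $q$. Its restricted enveloping algebra $A$ is a local Hopf algebra of dimension $64$, and so $V=V_k$ by Lemma \ref{basiclemma}.

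By \cite{FP,SFB} there is, up to a Frobenius twist, a finite bijective morphism from $V_k$ to the projectivisation of $\{x\in\mathfrak{g}:x^{[2]}=0\}$. This is the cone over $E$ whose vertex is a line. Hence $V$ is an irreducible threefold with a dominant rational map to an elliptic curve. In particular, a support variety need not be unirational.
\end{example}

\section{Applications in modular representation theory}\label{blocksection}

So far we have used the line bundles which are algebraically trivial. The others give stable equivalences which are far from being Morita equivalences. We write $\rho(V)$ for the rank of the group of line bundles modulo numerical equivalence.

\begin{proposition}\label{rankprop}
Let $A$ be a self-injective algebra satisfying {\rm (Fg)}, in characteristic $p>0$. Then $\StPic(A)$ contains a free abelian group of rank $\rho(V)$ in which no nontrivial element permutes the nonprojective simple modules.
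\end{proposition}

\begin{proof}
By Theorem \ref{keytheorem} there are locally trivial bimodules $M_1,\dots,M_\rho$, with $\rho=\rho(V)$, whose line bundles are numerically independent. They are trivial on a common cover, so the group $\Gamma$ which they generate is nilpotent by Proposition \ref{tower}. Its commutator subgroup lies in the kernel of $\bar\lambda$, so it is a finitely generated nilpotent torsion group, and hence finite. Therefore the centre of $\Gamma$ has finite index, and after replacing the $M_i$ by powers we may assume that they commute. They then generate a free abelian group of rank $\rho$.

If an element $M$ of this group permutes the nonprojective simple modules, then some positive power of $M$ fixes $S$. Lemma \ref{determinant}, applied to smooth projective curves, shows that $\bar\lambda(M)$ is numerically trivial. So $M=1$.
\end{proof}

Let $B$ be a block of a finite group algebra over $k$, with defect group $P$ and fusion system $\mathsf{F}$. It is a symmetric algebra, and it satisfies (Fg) by the theorem of Evens and Venkov. Call an elementary abelian subgroup of $P$ \emph{$\mathsf{F}$-maximal} if it is not $\mathsf{F}$-conjugate to a proper subgroup of another one. Linckelmann proved that Hochschild cohomology and block cohomology agree modulo nilpotent elements \cite{Li2}, and that the block variety has a Quillen stratification \cite{Li1}. Consequently the irreducible components of $V$ correspond to the $\mathsf{F}$-conjugacy classes of $\mathsf{F}$-maximal elementary abelian subgroups, and a subgroup of rank $t$ gives a component of dimension $t-1$.

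\begin{corollary}\label{blockcor}
Let $n$ be the number of $\mathsf{F}$-conjugacy classes of $\mathsf{F}$-maximal elementary abelian subgroups of rank two in $P$. Then $\StPic(B)$ contains a free abelian group of rank $n$, and one of rank $n+1$ if $P$ has $p$-rank at least three. No nontrivial element of this group is induced by a Morita equivalence.
\end{corollary}

\begin{proof}
Let $V_1,\dots,V_n$ be the components of $V$ of dimension one. If $P$ has $p$-rank at least three, let $V_{n+1}$ be the union of the components of larger dimension. Each $V_i$ meets the remaining components in a finite set. A general hyperplane section of $V_i$ avoids this set, and so it is a Cartier divisor on $V$. It has positive degree on the curves in $V_i$ and degree zero on the curves in $V_j$ for $j\neq i$. These divisors are therefore numerically independent, and Proposition \ref{rankprop} applies.
\end{proof}

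For a $p$-group this number is the rank of the group of endotrivial modules, as determined by Alperin \cite{Al}, and for a principal block it is the rank found by Carlson, Mazza and Nakano \cite{CMN}. Corollary \ref{blockcor} does not require the defect group to be a Sylow subgroup.

\appendix
\section{Additivity of the obstructions to gluing}

It remains to prove Proposition \ref{tower}. We filter a space of invertible objects by its Postnikov tower. This is a familiar method in stable homotopy theory, see for example the work of Mathew and Stojanoska \cite{MS}, where it is applied to symmetric monoidal categories. The tensor product of bimodules is not symmetric and gives only one delooping. We give the argument in full in order to show that one delooping is enough.

We use two facts about limits over the poset of nonempty subsets $I$ of $\{0,\dots,n\}$. Both follow from the Bousfield--Kan spectral sequence \cite[Chapter XI]{BK}, since the derived limits over this poset are computed by the \v{C}ech complex and vanish above degree $n$. Firstly, if $\cF$ is a sheaf of abelian groups on $X$ and $t\geq2$, then
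\begin{equation}\label{cech}
\pi_i\lim_IK(\cF(U_I),t)\cong\check{\rm H}^{t-i}(\cU,\cF).
\end{equation}
Secondly, a limit of $t$-connected spaces is $(t-n)$-connected.

We also use that the Postnikov tower of a simply connected pointed space $Z$ consists of principal fibrations, functorially in $Z$. That is, for $j\geq2$ there is a natural fibre sequence
\begin{equation}\label{postnikov}
\tau_{\leq j+1}Z\to\tau_{\leq j}Z\to K(\pi_{j+1}Z,j+2).
\end{equation}
To construct it, take the $(j+2)$-truncation of the cofibre of the first map, and apply the relative Hurewicz theorem.

\begin{proof}[Proof of Proposition \ref{tower}]
Let $P_I$ be the connected component of the unit $\one_I$ in the space of objects of $\cM_I$. Its loop space is the space of automorphisms of $\one_I$. The graded endomorphism ring of $\one_I$ is $\HH^*[f_I^{-1}]$, so that
\[
\pi_1P_I=\cO_X^\times(U_I)\quad\text{and}\quad\pi_jP_I=\cH^{1-j}(U_I)\ \text{ for }j\geq2,
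\]
naturally in $I$.

The tensor product makes $P_I$ into a connected $E_1$-space, and the localisation functors respect this structure. Hence $P_I\simeq\Omega Z_I$ for a diagram of simply connected pointed spaces $Z_I$, with $\pi_{j+1}Z_I=\pi_jP_I$.

By Proposition \ref{descent}, the space $\lim_IP_I$ consists of the objects $M$ of $\cM$ such that $M[f_i^{-1}]\simeq\one[f_i^{-1}]$ for every $i$. As an $E_1$-space it is $\Omega\lim_IZ_I$, so its components form a group under the tensor product. In particular each such $M$ is invertible. Tensoring with $M$ is then an equivalence, and $\one$ is compact, so $M$ is compact and belongs to $\cB$. The same holds for its inverse. This proves that $G$ is a subgroup of $\StPic(A)$, and that
\[
G=\pi_1\lim_IZ_I .
\]

For $j\geq1$ we define
\[
G_j=\pi_1\lim_I\tau_{\leq j+1}Z_I=\pi_0\lim_I\tau_{\leq j}P_I.
\]
The fibre of $\lim_IZ_I\to\lim_I\tau_{\leq j+1}Z_I$ is a limit of $(j+1)$-connected spaces. It is simply connected once $j\geq n$, and so $G=G_s$ for $s=n+1$.

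The functor sending $M$ to the degree zero part of $h(M)$ identifies $\tau_{\leq1}P_I$ with the monoidal groupoid of free $\cO_X(U_I)$-modules of rank one. The limit of these groupoids is the groupoid of line bundles on $X$ which are trivial on each $U_i$. Therefore $G_1=\check{\rm H}^1(\cU,\cO_X^\times)$, and the map $G\to G_1$ is $\lambda$.

Finally let $j\geq2$. Apply (\ref{postnikov}) to the spaces $Z_I$ and take the limit. With $B=\lim_IK(\cH^{1-j}(U_I),j+2)$, the long exact sequence of the resulting fibration contains the exact sequence of groups
\[
\pi_2B\to G_j\to G_{j-1}\to\pi_1B.
\]
In any fibration, the image of $\pi_2$ of the base is central in $\pi_1$ of the fibre. By (\ref{cech}) the outer terms are the \v{C}ech cohomology groups of $\cH^{1-j}$ in degrees $j$ and $j+1$. These agree with sheaf cohomology, because $\cH^{1-j}$ is coherent and the sets $U_I$ are affine. This is the sequence (\ref{obstruction}).
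\end{proof}

\end{document}
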